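\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Recoupling Random Walk Metropolis\\ in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Differentiating or debiasing Metropolis--Hastings requires running two chains until they meet. Can they be made to meet about as fast as one chain mixes? In high dimension, a single disagreement between accept/reject decisions undoes the contraction gained over many steps. We couple the accepted moves instead, using an exact transport that needs only evaluations of the unnormalized density. Consider any smooth strongly log-concave target in dimension $d$ with condition number $\kappa\le d$, and a warm start. With a step size within a logarithmic factor of the usual one, the accepted moves of random walk Metropolis meet after $O(\kappa d\log^3d)$ moves, which is optimal up to logarithms, and the chains themselves meet after $O(\kappa^3d\log^7d)$ steps. For bounded $\kappa$ and every step size of the usual order $d^{-1/2}$, the chains meet after $d^{1+o(1)}$ steps. We deduce explicit cost and variance bounds for differentiable Metropolis--Hastings, and unbiased estimators of expectations and their gradients at nearly linear cost.
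\end{abstract}

\section{Introduction}

Markov chain Monte Carlo (MCMC) approximates an expectation $\pi_\theta f$ by averaging along a chain that leaves $\pi_\theta\propto e^{-V_\theta}$ invariant. Optimization and sensitivity analysis also call for the derivative $\partial_\theta\pi_\theta f$. Arya, Schauer and Seyer \cite{ASS} obtain it from the Metropolis--Hastings (MH) sampler itself. Their differentiable MH (DMH) estimator averages terms of the form
\begin{equation}\label{eq:dmh}
h=W\sum_{t<\tau}\,[f(Y_t)-f(X_t)],
\end{equation}
where $W$ is a weight, and $X,Y$ are chains that start from the two outcomes of an accept/reject decision and are coupled so as to meet at a random time $\tau$. The same sum underlies unbiased MCMC \cite{GR,JOA} and the estimation of solutions to the Poisson equation \cite{DJLV}.

In all of these methods, $\tau$ governs both the cost and the variance. The limit theorems of \cite{ASS} assume that $\tau$ has finite moments and do not quantify them. The natural benchmark is the mixing time. For a smooth strongly log-concave target on $\R^d$ with condition number $\kappa$, random walk Metropolis (RWM) with step size of order $d^{-1/2}$ mixes in $O(\kappa d\log(\kappa d))$ steps \cite{ALPW}; see also \cite{DCWY}. These bounds come from isoperimetry, and they provide no coupling that can be simulated.

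The difficulty is the accept/reject step. One step of RWM has length of order one, but reduces the distance between two chains only by a fraction of order $1/d$. Whenever one chain accepts and the other rejects, they are thrown apart by a full step. To come close enough to meet, they must agree on a very long run of decisions, although their acceptance probabilities differ.

In this paper we give a coupling that meets in time nearly linear in $d$ for every target in this class. It has three parts.
\begin{enumerate}
\item We couple the \emph{jump chains}, that is, the sequences of accepted states. Disagreement about acceptance then plays no role.
\item The law of an accepted increment is a tilted Gaussian with an unknown normalizing constant. We give an exact randomized transport between two such laws. It uses a bounded expected number of density evaluations, and its mean squared displacement is \emph{quadratic} in the difference between the tilts.
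\item Once the jump chains have met, we couple the holding times to bring the two clocks together.
\end{enumerate}
The main results are Theorems~\ref{thm:jump} and~\ref{thm:exact}. They need no product structure and no third derivatives, and the algorithm uses no gradients of the target. To our knowledge, no implementable coupling of RWM was previously proved to meet in time polynomial in $d$ on this class at such step sizes.

\subsection{Related work on couplings of Metropolis--Hastings chains}

The couplings in common use pair the proposals, for instance by reflection, and share the uniform variable that decides acceptance \cite{JOA,WOJ,OLeary}. Geometric tails for their meeting times follow from drift and minorization \cite{JOA}, without useful control in $d$.

The closest work is that of Papp and Sherlock \cite{PS}. They identify disagreement in acceptance as the obstacle, explain why reflection contracts poorly for nonspherical Gaussian targets, and propose a gradient-based coupling. They prove that it is asymptotically optimal for one-step contraction in a natural class, for Gaussian and product targets. Their scaling limits describe $|X_t-Y_t|^2/d$ and do not bound meeting times. Papp and Power \cite{PP} prove that unbiased MCMC is efficient provided a contractive coupling is available. Contraction and mixing via couplings are known for gradient-based MH chains when rejections are rare \cite{Eberle,EM,BO}. Our results include step sizes at which most proposals are rejected.

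Several ingredients are borrowed. For jump chains of MH see \cite{DR}, and for coupling up to a time shift see \cite{AT}. Normalizing constants cancel as in the exchange algorithm \cite{MGM}. The transport routes mass along paths with a capacity constraint, as in multicommodity flow arguments \cite{Sinclair}. The paths are the Gaussian arcs of the Maurey--Pisier argument \cite{Pisier}, also used in elliptical slice sampling \cite{MAM}. The symmetric unit steps below are versions of the Mineka coupling \cite{Lindvall} and the refined basic coupling \cite{LW}, and we analyze them with a concave function of the distance, as in \cite{EM}.

\subsection{Notation}

We fix $\theta$ and write $\pi\propto e^{-V}$. The standard Gaussian law on $\R^d$ is $\gamma$, and $Z\sim\gamma$. We use the same symbol for a law and its density. We write $a\wedge b$ for the minimum, $\bar f=f-\pi f$, and $\|\cdot\|_q$ for the $L^q$ norm, taken under $\pi$ for functions of the state. To avoid a clash with the target, $\varpi=\arccos0$ denotes the right angle. A pair of random states is \emph{$\Omega$-warm} if each marginal has a density with respect to $\pi$ of $L^2(\pi)$ norm at most $\Omega$. The two states may be dependent.

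\section{The coupling}\label{sec:coupling}

Let $V$ be convex and let $K$ be the RWM kernel with proposal $x+\sigma Z$. Put
\[
D_x(z)=V(x+\sigma z)-V(x),\qquad \alpha_x=1\wedge e^{-D_x},\qquad a(x)=\gamma\alpha_x,\qquad \mu_x=\frac{\alpha_x\gamma}{a(x)}.
\]
The function $\alpha_x$ is log-concave. The \emph{jump kernel} $J(x,\cdot)$ is the law of $x+\sigma z$ with $z\sim\mu_x$. It is reversible for $\tilde\pi\propto a\pi$. A $K$-chain is obtained from a $J$-chain $(x_k)$ by holding each $x_k$ for a conditionally independent geometric time in $\{1,2,\dots\}$ with mean $1/a(x_k)$.

We first describe the transport. Correctness of all three constructions is established in Section~\ref{sec:valid}.

\begin{construction}[Transport along arcs]\label{con:transport}
Let $A,A':\R^d\to(0,1]$, and let $F$ be log-concave with $0<F\le A\wedge A'$. Put $\nu\propto A\gamma$ and $\nu'\propto A'\gamma$. For $u,v\in\R^d$ define
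\begin{gather*}
\Pi(u,v)=A(u)A'(v),\qquad w(u,v)=[\Pi(u,v)-\Pi(v,u)]_+,\\
\chi(u,v)=\min_{\{u,\,v,\,u+v\}}F\ \cdot\min_{\{v,\,-u,\,v-u\}}F,\qquad \vartheta(u,v)=\varpi\,\frac{w(u,v)}{\chi(u,v)},
\end{gather*}
and $\mathcal R_t(u,v)=(u\cos t+v\sin t,\ v\cos t-u\sin t)$. Given $z\sim\nu$, draw independently $\xi\sim\nu'$ and $U\sim\mathsf{Unif}[0,1]$, and choose an angle $\omega$ as follows.
\begin{enumerate}
\item With probability $w(z,\xi)/\Pi(z,\xi)$, set $\omega=(U\vartheta(z,\xi))\wedge\varpi$.
\item Otherwise, let $t=\varpi U$ and $(u,v)=\mathcal R_{-t}(z,\xi)$. With probability $\chi(u,v)/(\Pi(z,\xi)\wedge\Pi(\xi,z))$ set $\omega=\vartheta(u,v)\wedge(\varpi-t)$, and else set $\omega=0$.
\end{enumerate}
Return $z'=z\cos\omega+\xi\sin\omega$.
\end{construction}

To turn $\nu$ into $\nu'$ it suffices to move mass $w(u,v)$ from $u$ to $v$ for every pair $(u,v)$. Moving it directly has a squared-distance cost linear in $w$. The construction instead advances a layer of mass $\chi(u,v)$, spread along the arc from $u$ to $v$, by the small angle $\vartheta$. The net effect is the same, and the cost is quadratic in $w$.

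\begin{construction}[Coupled jump]\label{con:jump}
Fix an integer $M\ge1$. Given $(x,y)$, let $\delta=y-x$ and $r=|\delta|$.

If $r<2\sigma$, draw $x'\sim J(x,\cdot)$ and $y'\sim J(y,\cdot)$ independently. Then replace $y'$ by $x'$ with probability
\[
1\wedge\frac{J(y,x')J(x,y')}{J(x,x')J(y,y')}.
\]

If $r\ge2\sigma$, let $e=\delta/r$ and proceed as follows.
\begin{enumerate}
\item Draw $z\sim\mu_x$ and set $x'=x+\sigma z$.
\item Choose a sign uniformly. Set $S=\pm e$ with probability $1\wedge\mu_x(z\pm e)/\mu_x(z)$, and else $S=0$. Put $z_0=z+S$.
\item Let $A_j=(1-j/M)\alpha_x+(j/M)\alpha_y$. For $j=1,\dots,M$, obtain $z_j$ from $z_{j-1}$ by Construction~\ref{con:transport} with $A=A_{j-1}$, $A'=A_j$ and $F=\alpha_x\wedge\alpha_y$. Set $y'=y+\sigma z_M$.
\end{enumerate}
With $\Delta=z_M-z_0$, the new difference in this case is $y'-x'=\delta+\sigma(S+\Delta)$.
\end{construction}

\begin{construction}[Coupled block of RWM steps]\label{con:block}
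Fix integers $n\le t_0$. If $x=y$, let both chains make the same $t_0$ steps. Otherwise, run Construction~\ref{con:jump} from $(x,y)$ for $n$ jumps. Continue the jump chains together if $x_n=y_n$, and independently if not.

Given the jump chains, draw independent geometric times $T_k$ and $\tilde T_k$ with means $1/a(x_k)$ and $1/a(y_k)$. The holding times of the first chain are the $T_k$. Those of the second are the $T_k'$, defined as follows. If $k<n$ or $x_n\ne y_n$, set $T'_k=\tilde T_k$. In the remaining case, set
\[
T'_k=\begin{cases}\tilde T_k&\text{if }\sum_{i<k}(T_i-T_i')\ne0\text{ and }|T_k-\tilde T_k|=1,\\ T_k&\text{otherwise.}\end{cases}
\]
Return the first $t_0$ steps of the two resulting paths. The next block starts from their endpoints, with fresh randomness.
\end{construction}

\subsection{Implementation details}

The constants $a(x)$ cancel from every ratio above. All draws from tilted Gaussians are made by rejection from $\gamma$, and a holding time is drawn by counting proposals until one is accepted. Under the assumptions below, each trial succeeds with probability bounded away from zero, uniformly in the states. Apart from the draw of $\xi$, a transport evaluates $A,A',F$ at no more than seven points. A coupled jump therefore costs $O(M)$ evaluations of $V$ in expectation, and a block costs $O(Mt_0)$.

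The coupling is Markovian in the index of jumps, and from block to block. It is not Markovian from one RWM step to the next.

\section{Main results}\label{sec:main}

\begin{assumption}\label{ass:target}
$V\in C^2(\R^d)$ and $mI\preceq\nabla^2V\preceq LI$, with $m>0$. We write $\kappa=L/m$.
\end{assumption}

Let $c_0>0$ be a small absolute constant and $N_0$ a large one, chosen in this order in the proofs. Put
\[
N=\max\{d+\kappa,N_0\},\qquad \Lambda=10\log N,\qquad \ell=\sigma\sqrt{LN}.
\]

\begin{assumption}\label{ass:step}
One of the following holds.
\begin{enumerate}
\item[(a)] $\ell=c_0/\Lambda$ and $M=1$.
\item[(b)] For a fixed $Q\ge1$ we have $\kappa\le Q$ and $Q^{-1}\le\sigma\sqrt{Ld}\le Q$, the dimension is at least some $d_0(Q)$, and $M=\lceil\Lambda^2\rceil$.
\end{enumerate}
\end{assumption}

Both assumptions are in force from now on. Regime (a) covers all dimensions and condition numbers, and regime (b) covers the step sizes used in practice. Positive constants $c,C$ may change from line to line. They are absolute in regime (a) and depend only on $Q$ in regime (b). In Sections~\ref{sec:valid}--\ref{sec:step} they do not depend on $c_0$ or $N_0$. The constructions are scale invariant, so we take $L=1$.

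\begin{example}[Logistic regression]
With design matrix $\mathbf X$ and prior $\mathsf N(0,I)$, Assumption~\ref{ass:target} holds with $m=1$ and $L=1+\|\mathbf X\|_{\rm op}^2/4$ before rescaling.
\end{example}

\begin{example}[Classical tuning]
The choice $\sigma^2=2.38^2/\pi(|\nabla V|^2)$ gives the acceptance rate $0.234$ in the limit studied in \cite{RGG}. Since $\pi(|\nabla V|^2)=\pi(\tr\nabla^2V)\in[md,Ld]$, it falls under regime (b) whenever $\kappa$ is bounded and $d$ is large.
\end{example}

\subsection{Validity of the coupling}\label{sec:valid}

The proofs for this section are in Appendix~\ref{app:valid}.

\begin{proposition}[Exact transport]\label{prop:transport}
Construction~\ref{con:transport} is well defined and $z'\sim\nu'$. For $k\ge1$ and $i\ge0$,
\begin{equation}\label{eq:angle}
\E\big[\omega^k(|z|^2+|\xi|^2)^i\big]\le\frac{2\varpi^k}{(\gamma A)(\gamma A')}\iint\frac{w^k}{\chi^{k-1}}\,(|u|^2+|v|^2)^i\,\gamma(du)\gamma(dv).
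\end{equation}
\end{proposition}

\begin{proposition}[Marginals]\label{prop:marginals}
Construction~\ref{con:jump} couples $J(x,\cdot)$ and $J(y,\cdot)$, with $x'=y'$ if $x=y$, and the law of $S$ is symmetric. Construction~\ref{con:block} couples two $K$-chains. For all $x$,
\begin{equation}\label{eq:accept}
a(x)\ge a_0:=\tfrac12e^{-\ell^2/2},\qquad 1-a(x)\ge c\,m\sigma^2d.
\end{equation}
\end{proposition}

\subsection{Typical states}\label{sec:typical}

The transport is cheap when the two acceptance functions are close, and this holds at typical states. Let $V_\sigma(x)=\E V(x+\sigma Z)$, and define
\[
b(x)=V_\sigma(x)-V(x)\in[0,\ell^2/2],\qquad \beta(x)=\frac{\E[e^{-D_x(Z)};D_x(Z)>0]}{a(x)}\in[0,1].
\]
Thus $\beta(x)$ is the probability that an accepted move goes uphill. Let $g_0$ be a median of $|\nabla V|$ under $\pi$, and put $g=g_0+\sqrt\Lambda$. The next two lemmas are proved in Appendix~\ref{app:typical}.

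\begin{lemma}[Concentration]\label{lem:typical}
We have $g\le2\sqrt N$. There is a set $G$ with $\pi(G^c)\le8N^{-10}$ on which
\begin{equation}\label{eq:G}
\big||\nabla V|-g_0\big|\le2\sqrt\Lambda,\qquad |\bar V|\le2\sqrt{N\Lambda},\qquad \big|b-\tfrac12\sigma^2|\nabla V|^2\big|\le C\sigma^2g\sqrt\Lambda.
\end{equation}
\end{lemma}

\begin{lemma}[Acceptance at typical states]\label{lem:accept}
For $x,y\in G$:
\begin{enumerate}
\item[(i)] $|\nabla V_\sigma(x)-\nabla V(x)|\le C\sigma g$;
\item[(ii)] $|\beta(x)-\frac12|\,|\nabla V(x)|\le C\sigma g\sqrt\Lambda$;
\item[(iii)] $|a(x)-a(y)|\le C\sigma\sqrt\Lambda$ and $|b(x)-b(y)|\le C\sigma^2\sqrt{N\Lambda}$;
\item[(iv)] $\int\mu_x(z)\wedge\mu_y(z-v)\,dz\ge c$ whenever $|v|\le2$.
\end{enumerate}
\end{lemma}

\subsection{One-step estimates}\label{sec:step}

For a pair $(x,y)$ put
\[
\Gamma=\delta\cdot(\nabla V_\sigma(y)-\nabla V_\sigma(x))\ge mr^2,\qquad H=1+|\bar V(x)|+|\bar V(y)|.
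\]
The mean of $\Delta$ contracts the distance in proportion to $\Gamma$. The next result, proved in Appendix~\ref{app:step}, shows that the transport cost can be charged to the same quantity. It also controls the error in the drift by energy differences. These two facts keep the dependence on $\kappa$ linear.

\begin{proposition}[Drift and transport cost]\label{prop:step}
Let $x,y\in G$ and $r\ge2\sigma$. Then
\begin{align}
\delta\cdot\E\Delta&\le\sigma\big(-\Gamma/4+\eta+C\sigma\sqrt\Lambda\,H\big),\label{eq:driftH}\\
\delta\cdot\E\Delta&\le\sigma\big(-\Gamma/4+\eta+\lambda_0r\big),\label{eq:driftr}\\
\E|\Delta|^2&\le\eta\,(\Gamma+1).\label{eq:cost}
\end{align}
Here $(\eta,\lambda_0)=(Cc_0,0)$ in regime (a), and $(\eta,\lambda_0)=(C/\Lambda,C\sqrt\Lambda)$ in regime (b).
\end{proposition}

\subsection{Meeting times}\label{sec:meeting}

The proofs for this section are in Appendix~\ref{app:meeting}. We first obtain one successful attempt from most pairs of starting points.

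\begin{proposition}[One attempt]\label{prop:attempt}
There are an integer $n\ge4\kappa\Lambda/\sigma^2$, a number $p>0$ and a set $G_0$ with $\pi(G_0^c)\le2^{-20}a_0$, with the following property. From any $x,y\in G_0$, with probability at least $p$, the coupled jump chains meet within $n$ jumps and lie in $G$ before they meet. In regime (a), $n\le C\kappa\Lambda/\sigma^2$ and $p\ge c$. In regime (b), $n\le Ne^{C\Lambda^{3/4}}$ and $p\ge e^{-C\Lambda^{3/4}}$.
\end{proposition}

\begin{theorem}[Meeting of the jump chains]\label{thm:jump}
Iterate Construction~\ref{con:jump} from an $\Omega$-warm pair, and let $\tau_J$ be the first $k$ with $x_k=y_k$. Then
\[
\Pr(\tau_J>k)\le C\Omega\,e^{-k/n_*},\qquad
n_*=\begin{cases}C\kappa N\log^3N&\text{in regime (a)},\\ d\exp(C\log^{3/4}d)&\text{in regime (b)}.\end{cases}
\]
\end{theorem}

\begin{theorem}[Meeting of the RWM chains]\label{thm:exact}
Iterate Construction~\ref{con:block} from an $\Omega$-warm pair, with $n$ as above and $t_0=\lceil C\kappa n^2\Lambda/d\rceil$. Let $\tau$ be the first multiple of $t_0$ with $X_\tau=Y_\tau$. Then $X_t=Y_t$ for all $t\ge\tau$, and
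\[
\Pr(\tau>t)\le C\Omega\,e^{-t/t_*},\qquad
t_*=\begin{cases}C\kappa^3N^2d^{-1}\log^7N&\text{in regime (a)},\\ d\exp(C\log^{3/4}d)&\text{in regime (b)}.\end{cases}
\]
\end{theorem}

For $\kappa\le d$ we have $N\le Cd$, which gives the bounds in the abstract.

\begin{remark}[Optimality]
Take a Gaussian target with largest variance $1/m$. A linear test function shows that the spectral gap of $J$ is at most $m\sigma^2/(2a_0^2)$. On the other hand, suppose some coupling satisfies the tail bound of Theorem~\ref{thm:jump}. Start it from $\tilde\pi$ and $\varphi\tilde\pi$, with $\varphi$ any bounded density. Then $\langle\varphi-1,J^k(\varphi-1)\rangle_{\tilde\pi}=O(e^{-k/n_*})$, so the gap is at least $1-e^{-1/n_*}$ by the spectral theorem. Hence $n_*\ge c\kappa/\sigma^2$ for every coupling. Theorem~\ref{thm:jump} attains this up to one factor of $\log N$ in regime (a), and up to $d^{o(1)}$ in regime (b).
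\end{remark}

\subsection{Gradient estimation}\label{sec:gradient}

Let $s=-\partial_\theta V_\theta$. Assume that differentiation under the integral is permitted, so that $\partial_\theta\pi_\theta f=\Cov_\pi(f,s)$. The derivative of the probability of accepting a proposal $x^\circ$ from $x$ equals that probability times $\one_{\{V(x^\circ)>V(x)\}}(s(x^\circ)-s(x))$. We replace the acceptance probability by the indicator of acceptance, which gives the following form of the infinite-horizon DMH term of \cite{ASS}. Both corollaries are proved in Appendix~\ref{app:gradient}.

\begin{corollary}[Cost and variance of DMH]\label{cor:dmh}
Let $f\in L^8(\pi)$ and $s\in L^4(\pi)$. Let $X_0\sim\pi$, $Y_0\sim K(X_0,\cdot)$ and $W=\one_{\{V(Y_0)>V(X_0)\}}(s(Y_0)-s(X_0))$. Define $h$ by \eqref{eq:dmh}, with the coupling of Theorem~\ref{thm:exact}. Then
\[
\E h=\partial_\theta\pi_\theta f,\qquad \|h\|_2\le Ct_*\|W\|_4\|\bar f\|_8,
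\]
and $h$ costs $O(Mt_*)$ evaluations of $V$, $f$ and $s$ in expectation.
\end{corollary}

The second corollary needs neither stationarity nor a warm start. It uses the telescoping estimator of \cite{GR,JOA}.

\begin{corollary}[Unbiased estimation from a cold start]\label{cor:unbiased}
Suppose the minimizer of $V$ is known. With $O(Mt_*\log t_*)$ evaluations of $V$ in expectation, one can generate a finitely supported signed measure $\hat\pi$ of total mass one such that, for all $f\in L^8(\pi)$,
\[
\E\hat\pi f=\pi f,\qquad \Var(\hat\pi f)\le C\|\bar f\|_8^2.
\]
If $\hat\pi'$ is an independent copy and $f,s\in L^{16}(\pi)$, then
\[
\tfrac12\iint(f(x)-f(x'))(s(x)-s(x'))\,\hat\pi(dx)\,\hat\pi'(dx')
\]
is unbiased for $\partial_\theta\pi_\theta f$ and has variance at most $C\|\bar f\|_{16}^2\|\bar s\|_{16}^2$.
\end{corollary}

\section{Extensions}

\subsection{Preconditioning}
A linear change of variables reduces a proposal $\mathsf N(x,\sigma^2\Sigma)$ to the isotropic case. All results then hold with $m$ and $L$ taken as bounds on $\Sigma^{1/2}\nabla^2V\,\Sigma^{1/2}$.

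\subsection{What remains open}
The factor $\kappa^3$ in Theorem~\ref{thm:exact} arises from aligning the clocks, and we do not claim it is sharp. In regime (b), our proof does not give polynomial dependence on $\kappa$. Corollary~\ref{cor:dmh} bounds the variance of DMH polynomially, but it does not show that DMH improves on covariance estimators such as the one in Corollary~\ref{cor:unbiased}. Our analysis is also specific to random walk proposals.

\appendix

\section{Proofs of Section~\ref{sec:valid}}\label{app:valid}

\begin{proof}[Proof of Proposition~\ref{prop:transport}]
For $t\in[0,\varpi]$,
\[
u\cos t+v\sin t=(1-\sin t)\,u+(1-\cos t)\,v+(\cos t+\sin t-1)(u+v)
\]
is a convex combination. The same identity applies to the pair $(v,-u)$. By log-concavity of $F$, the point $(z,\xi)=\mathcal R_t(u,v)$ therefore satisfies
\[
\chi(u,v)\le F(z)F(\xi)\le\Pi(z,\xi)\wedge\Pi(\xi,z).
\]
So the probabilities in the construction are at most one.

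Put $\mathcal Z=(\gamma A)(\gamma A')$. The pair $(z,\xi)$ has density $\Pi/\mathcal Z$ with respect to $\gamma\otimes\gamma$. On the first branch this pair has density $w/\mathcal Z$. On the second it has density $(\Pi(z,\xi)\wedge\Pi(\xi,z))/\mathcal Z$. Since $\mathcal R_t$ preserves $\gamma\otimes\gamma$, on the event that the second branch is taken and its coin succeeds, $(u,v,t)$ has the sub-probability law
\[
\frac{\chi(u,v)}{\mathcal Z}\,\gamma(du)\gamma(dv)\,\frac{dt}{\varpi}.
\]

Let $\varphi$ be bounded. For fixed $(u,v)$, put $\Psi(t)=\varphi(u\cos t+v\sin t)$ for $t\le\varpi$, and $\Psi(t)=\varphi(v)$ for $t>\varpi$. Then $\mathcal Z\,\E[\varphi(z')-\varphi(z)]$ is the integral, with respect to $\gamma\otimes\gamma$, of
\[
w\Big(\frac1\vartheta\int_0^\vartheta\Psi(t)\,dt-\Psi(0)\Big)+\frac\chi\varpi\int_0^\varpi[\Psi(t+\vartheta)-\Psi(t)]\,dt,
\]
read as zero when $w=0$. As $\chi/\varpi=w/\vartheta$, the second term equals $w\Psi(\varpi)-(w/\vartheta)\int_0^\vartheta\Psi$. The sum is thus $w(u,v)(\varphi(v)-\varphi(u))$. Exchanging $u$ and $v$ in the part containing $\varphi(v)$ gives
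\[
\mathcal Z\,\E[\varphi(z')-\varphi(z)]=\iint[\Pi(v,u)-\Pi(u,v)]\,\varphi(u)\,\gamma(du)\gamma(dv)=\mathcal Z\,(\nu'\varphi-\nu\varphi).
\]
Hence $z'\sim\nu'$.

In both branches $\omega\le\varpi(1\wedge w/\chi)$, and $\mathcal R_t$ preserves $|u|^2+|v|^2$. The two densities above and the inequality $(w+\chi)(1\wedge w/\chi)^k\le2w^k\chi^{1-k}$ give \eqref{eq:angle}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:marginals}]
For $r<2\sigma$, the stated probability is the Metropolis probability of swapping $x'$ and $y'$ under $J(x,\cdot)\otimes J(y,\cdot)$. The output $y'$ is the second coordinate after this move, so it has law $J(y,\cdot)$. If $x=y$, the probability is one.

For $r\ge2\sigma$, the passage from $z$ to $z_0$ is a Metropolis move for $\mu_x$. Hence $z_0\sim\mu_x$, and
\begin{equation}\label{eq:S}
\Pr(S=e)=\Pr(S=-e)=\tfrac12\int\mu_x(z)\wedge\mu_x(z+e)\,dz.
\end{equation}
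Proposition~\ref{prop:transport} then gives $z_M\sim\mu_y$.

In Construction~\ref{con:block}, if $x_k=y_k$ then $(T_k,\tilde T_k)$ is exchangeable, and the event $|T_k-\tilde T_k|=1$ is symmetric. So in every case $T_k'$ is geometric with mean $1/a(y_k)$, given the jump chains and the earlier holding times.

Smoothness gives $D_x(z)\le\sigma\nabla V(x)\cdot z+\sigma^2|z|^2/2$. Restricting to the half-space $\nabla V(x)\cdot z\le0$ yields $a(x)\ge\frac12\E e^{-\sigma^2|Z|^2/2}\ge a_0$, as in \cite{ALPW}. Strong convexity gives $D_x(z)+D_x(-z)\ge m\sigma^2|z|^2$, so
\[
1-a(x)\ge\tfrac12\E\big[1-e^{-m\sigma^2|Z|^2/2}\big]=\tfrac12\big[1-(1+m\sigma^2)^{-d/2}\big]\ge c\,m\sigma^2d.\qedhere
\]
\end{proof}

\section{Proofs of Section~\ref{sec:typical}}\label{app:typical}

From now on $\ell\le C$ and $N$ is large. In particular $\Lambda\le N/4$, and $\sigma\sqrt\Lambda$ is small while $\sigma\ge N^{-10}$. We use the standard inequality for convex $1$-smooth functions,
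\begin{equation}\label{eq:smooth}
V(y)-V(x)-\nabla V(x)\cdot(y-x)\ge\tfrac12|\nabla V(y)-\nabla V(x)|^2.
\end{equation}
We also use Gaussian concentration for Lipschitz functions and the Gaussian Poincar\'e inequalities $\|\varphi(Z)-\gamma\varphi\|_q\le C_q\|\nabla\varphi(Z)\|_q$ \cite{Pisier}. Finally, we need the following result.

\begin{theorem}[{\cite[Theorems 2.3 and 3.1]{FMW}}]\label{thm:FMW}
For a log-concave density $\pi\propto e^{-V}$ on $\R^d$, we have $\Var_\pi V\le d$, and $\log\pi(e^{\lambda\bar V})\le d(-\lambda-\log(1-\lambda))$ for $\lambda<1$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
We have $g_0^2\le2\pi(|\nabla V|^2)=2\pi(\tr\nabla^2V)\le2d$, so $g\le2\sqrt N$.

For the first bound we follow Maurey's argument \cite{Maurey}. Applying \eqref{eq:smooth} twice from the midpoint gives
\[
\tfrac12V(x)+\tfrac12V(y)-V(\tfrac{x+y}2)\ge\tfrac18|\nabla V(x)-\nabla V(y)|^2.
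\]
For a set $E$, let $\rho_E(x)=\inf_{y\in E}|\nabla V(x)-\nabla V(y)|$. The Pr\'ekopa--Leindler inequality, applied to $e^{-V+\rho_E^2/4}$, $e^{-V}\one_E$ and $e^{-V}$, gives $\pi(e^{\rho_E^2/4})\,\pi(E)\le1$. Take $E=\{|\nabla V|\le g_0\}$ and $E=\{|\nabla V|\ge g_0\}$. The first bound in \eqref{eq:G} then fails on a set of measure at most $4e^{-\Lambda}$.

Theorem~\ref{thm:FMW} gives $\pi(e^{\lambda\bar V})\le e^{N\lambda^2}$ for $|\lambda|\le1/2$. With $\lambda=\pm\sqrt{\Lambda/N}$, the second bound fails on a set of measure at most $2e^{-\Lambda}$.

For the third bound, let $\tilde V(x)=\sigma^{-2}\int_0^{\sigma^2}\E V(x+\sqrt tZ)\,dt$ and $\mathcal T=\tr\nabla^2\tilde V$. The heat equation gives $b=\sigma^2\mathcal T/2$. Also $0\preceq\nabla^2\tilde V\preceq I$ and $|\nabla\tilde V-\nabla V|\le\sigma\sqrt d\le\ell$. For $|\lambda|\le1/2$, the map $x\mapsto x+\lambda\nabla\tilde V(x)$ is a diffeomorphism of $\R^d$, and
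\begin{align*}
\log\det(I+\lambda\nabla^2\tilde V)&\ge\lambda\mathcal T-\lambda^2\mathcal T,\\
V(x+\lambda\nabla\tilde V)-V(x)&\le\lambda\nabla\tilde V\cdot\nabla V+\lambda^2|\nabla\tilde V|^2.
\end{align*}
Changing variables in $\int e^{-V}$ therefore gives
\[
\pi\Big(\exp\big\{\lambda(\mathcal T-\nabla\tilde V\cdot\nabla V)-\lambda^2(\mathcal T+|\nabla\tilde V|^2)\big\}\Big)\le1.
\]
Take $\lambda=\pm\sqrt\Lambda/(2g)$. Outside a set of measure $2e^{-\Lambda}$,
\[
|\mathcal T-\nabla\tilde V\cdot\nabla V|\le2g\sqrt\Lambda+\frac{\sqrt\Lambda}{2g}\big(\mathcal T+|\nabla\tilde V|^2\big).
\]
Where the first bound of \eqref{eq:G} also holds, $|\nabla V|\le2g$ and $|\nabla\tilde V|\le Cg$. As $\sqrt\Lambda\le g$, the last display first gives $\mathcal T\le Cg^2$ and then $|\mathcal T-\nabla\tilde V\cdot\nabla V|\le Cg\sqrt\Lambda$. Replacing $\nabla\tilde V$ by $\nabla V$ changes this by at most $2\ell g$. Since $e^{-\Lambda}=N^{-10}$, the lemma follows.
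\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:accept}]
Let $u_x=\sigma|\nabla V(x)|$. On $G$ we have $u_x\le2\sigma g\le4\ell$ and $b\le C\sigma^2g^2$. The function $B(z)=D_x(z)-\sigma\nabla V(x)\cdot z$ is nonnegative and has mean $b(x)$. By \eqref{eq:smooth},
\[
|\nabla V(x+\sigma z)-\nabla V(x)|^2\le2B(z).
\]
Taking means gives (i).

The same inequality reads $|\nabla B|^2\le2\sigma^2B$, so $\sqrt B$ is $(\sigma/\sqrt2)$-Lipschitz. By Gaussian concentration and the Poincar\'e inequality, $|\sqrt{B(Z)}-\sqrt{b(x)}|\le2\sigma\sqrt\Lambda$ with probability at least $1-2N^{-10}$. Put
\[
D^*=\sigma\nabla V(x)\cdot Z+u_x^2/2\sim\mathsf N(u_x^2/2,u_x^2).
\]
Together with the third bound in \eqref{eq:G}, we obtain
\begin{equation}\label{eq:lin}
\Pr\big(|D_x(Z)-D^*|>\varepsilon_0\big)\le2N^{-10},\qquad \varepsilon_0=C\sigma^2g\sqrt\Lambda.
\end{equation}

For (ii) we may assume $u_x>0$. Let $q(t)=e^{-t}\one_{\{t>0\}}-\one_{\{t\le0\}}$, so that $\beta(x)-\frac12=\E q(D_x(Z))/(2a(x))$. The density of $D^*$ at $-t$ is $e^{-t}$ times its density at $t$, so $\E q(D^*)=0$. The function $q$ is bounded by one and is $1$-Lipschitz on either side of zero. Hence \eqref{eq:lin} gives
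\[
|\E q(D_x(Z))|\le\varepsilon_0+2\Pr(|D^*|\le\varepsilon_0)+4N^{-10}\le\varepsilon_0+2\varepsilon_0/u_x+4N^{-10}.
\]
Multiplying by $|\nabla V(x)|=u_x/\sigma$ proves (ii).

With $\Phi$ the standard normal distribution function, $\E[1\wedge e^{-D^*}]=2\Phi(-u_x/2)$. By \eqref{eq:lin}, this differs from $a(x)$ by at most $\varepsilon_0+2N^{-10}\le C\sigma\sqrt\Lambda$. Moreover $|u_x-u_y|\le4\sigma\sqrt\Lambda$ on $G$, which proves the bound on $a$. The bound on $b$ follows from \eqref{eq:G} and $|u_x^2-u_y^2|\le C\sigma^2g\sqrt\Lambda$.

For (iv), consider the set on which
\[
|v\cdot z|\le8,\qquad \sigma|\nabla V(x)\cdot z|\le16\ell,\qquad \sigma|\nabla V(y)\cdot z|\le16\ell,\qquad |z|^2\le16d.
\]
By Markov's inequality it has $\gamma$-measure at least $3/4$. On this set $D_x(z)\le C$, $D_y(z-v)\le C$ and $\gamma(z-v)\ge e^{-10}\gamma(z)$. Since $\mu_x\ge\alpha_x\gamma$ and $\mu_y\ge\alpha_y\gamma$, the claim follows.
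\end{proof}

\section{Proofs of Section~\ref{sec:step}}\label{app:step}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
\emph{Drift.} Let $\mathsf m_x$ be the mean of $\mu_x$, so that $\E\Delta=\mathsf m_y-\mathsf m_x$. Gaussian integration by parts gives
\[
\mathsf m_x=-\frac\sigma{a(x)}\,\E\big[\nabla V(x+\sigma Z)\,e^{-D_x(Z)};\,D_x(Z)>0\big].
\]
Every unit projection of $\nabla V(x+\sigma Z)$ has variance at most $\sigma^2$. Its covariance with a $[0,1]$-valued variable is therefore at most $\sigma$ in absolute value, and
\[
|\mathsf m_x+\sigma\beta(x)\nabla V_\sigma(x)|\le\sigma^2/a_0.
\]
It follows that
\begin{equation}\label{eq:meandiff}
\delta\cdot\E\Delta\le\sigma\Big(-\frac\Gamma2+\sum_{v\in\{x,y\}}\big|\beta(v)-\tfrac12\big|\,|\delta\cdot\nabla V_\sigma(v)|+C\sigma r\Big).
\end{equation}

Put $\mathcal W=|V_\sigma(y)-V_\sigma(x)|$. By convexity,
\[
\delta\cdot\nabla V_\sigma(x)\le V_\sigma(y)-V_\sigma(x)\le\delta\cdot\nabla V_\sigma(y).
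\]
Thus $|\delta\cdot\nabla V_\sigma(v)|\le\mathcal W+\Gamma$ for $v\in\{x,y\}$. Also $\mathcal W\le Cr\sqrt N$ by Lemma~\ref{lem:accept}(i), and $\mathcal W\le CH$ because $0\le b\le\ell^2/2$.

We bound the sum in \eqref{eq:meandiff} in two cases.
\begin{itemize}
\item If $g_0\ge4\sqrt\Lambda$, then $|\nabla V|\ge g/3$ on $G$. Lemma~\ref{lem:accept}(ii) gives $|\beta-\frac12|\le C\sigma\sqrt\Lambda$, so the sum is at most $C\sigma\sqrt\Lambda(\mathcal W+\Gamma)$.
\item If $g_0<4\sqrt\Lambda$, then $g\le5\sqrt\Lambda$. Parts (i) and (ii) of that lemma give $|\beta-\frac12||\nabla V_\sigma|\le C\sigma\Lambda$, so the sum is at most $C\sigma\Lambda r$.
\end{itemize}
Now $C\sigma\sqrt\Lambda\le1/8$, and $C\sigma\Lambda r\le\Gamma/8+C'\kappa\sigma^2\Lambda^2$ since $\Gamma\ge r^2/\kappa$. Hence
\begin{equation}\label{eq:drift}
\delta\cdot\E\Delta\le\sigma\Big(-\Gamma/4+C\sigma\sqrt\Lambda\,\big(H\wedge r\sqrt N\big)+C\kappa\sigma^2\Lambda^2\Big).
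\end{equation}
In regime (a), $\kappa\sigma^2\Lambda^2\le c_0^2$, and $\sigma\sqrt\Lambda H\le5\ell\Lambda=5c_0$ by \eqref{eq:G}. In regime (b), $\kappa\sigma^2\Lambda^2\le1/\Lambda$ and $\sigma\sqrt{\Lambda N}\le C\sqrt\Lambda$. So \eqref{eq:drift} implies \eqref{eq:driftH} and \eqref{eq:driftr}.

\emph{Distance between the tilts.} Let $\varepsilon=\|\alpha_x(Z)-\alpha_y(Z)\|_8\le1$. We have $|\alpha_x-\alpha_y|\le|D_y-D_x|$, and $D_y-D_x$ has mean $b(y)-b(x)$. Put
\[
\hat\Gamma(z)=\delta\cdot(\nabla V(y+\sigma z)-\nabla V(x+\sigma z)).
\]
Adding \eqref{eq:smooth} to its version with the points exchanged shows that $|\nabla(D_y-D_x)|^2\le\sigma^2\hat\Gamma$. The function $\hat\Gamma$ has mean $\Gamma$ and is $2\sigma r$-Lipschitz, so $\|\hat\Gamma(Z)\|_4\le\Gamma+C\sigma r$. Also $\sigma r\le mr^2+\kappa\sigma^2\le\Gamma+\ell^2$. The Poincar\'e inequality in $L^8$ and Lemma~\ref{lem:accept}(iii) now give
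\begin{equation}\label{eq:eps}
N\varepsilon^2\le CN\big(\sigma^4N\Lambda+\sigma^2(\Gamma+\ell^2)\big)\le C(\ell^2\Gamma+\ell^4\Lambda).
\end{equation}

\emph{Transport cost.} At stage $j$ we have $w(u,v)\le|A_j-A_{j-1}|(u)+|A_j-A_{j-1}|(v)$. Thus $\|w\|_8\le2\varepsilon/M$ under $\gamma\otimes\gamma$. Moreover,
\[
1/F(z)\le\exp\big(\sigma|\nabla V(x)\cdot z|+\sigma|\nabla V(y)\cdot z|+\sigma^2|z|^2/2\big).
\]
Here $\sigma|\nabla V|\le4\ell$, $\sigma^2d\le\ell^2$ and $\sigma$ is small. The function $1/\chi$ is at most a product of six values of $1/F$, each taken at a centered Gaussian vector with covariance $I$ or $2I$. H\"older's inequality therefore gives $\|1/\chi\|_{12}\le C$.

Write $\xi_j,\omega_j$ for the variables of stage $j$. Since $\gamma A_j\ge a_0$, the bound \eqref{eq:angle} and H\"older's inequality yield
\begin{equation}\label{eq:stage}
\E\big[\omega_j^k(|z_{j-1}|^2+|\xi_j|^2)^i\big]\le CN^i(\varepsilon/M)^k,\qquad k\in\{2,4\},\ i\in\{0,1\}.
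\end{equation}
Let $\mathcal F_{j-1}$ be the history before stage $j$, and let $v_j=\E[\xi_j\sin\omega_j\mid\mathcal F_{j-1}]$. Then
\[
\Delta=\sum_j(\xi_j\sin\omega_j-v_j)+\sum_jv_j-\sum_jz_{j-1}(1-\cos\omega_j).
\]
We estimate the three sums using \eqref{eq:stage}.
\begin{itemize}
\item The first has orthogonal terms, so its second moment is at most $CN\varepsilon^2/M$.
\item The vector $\xi_j$ is independent of $\mathcal F_{j-1}$ and has density at most $\gamma/a_0$. Cauchy--Schwarz in each direction gives $|v_j|^2\le\E[\omega_j^2\mid\mathcal F_{j-1}]/a_0$. The second sum thus has $L^2$ norm at most $C\varepsilon$.
\item Since $1-\cos\omega\le\omega^2/2$, the third has $L^2$ norm at most $C\sqrt N\varepsilon^2/M\le C\varepsilon\sqrt{N/M}$.
\end{itemize}
Combining these bounds with \eqref{eq:eps},
\[
\E|\Delta|^2\le C(M^{-1}+N^{-1})(\ell^2\Gamma+\ell^4\Lambda).
\]
This implies \eqref{eq:cost} in both regimes.
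\end{proof}

\section{Proofs of Section~\ref{sec:meeting}}\label{app:meeting}

\begin{proof}[Proof of Proposition~\ref{prop:attempt}]
Write $r_k=|y_k-x_k|$. Let $\zeta$ be the first $k$ at which $r_k<2\sigma$ or one of the chains lies outside $G$. The ratios $\pi/\tilde\pi$ and $\tilde\pi/\pi$ are at most $1/a_0$.

\emph{Step 1: contraction.} Take $\eta\le1/8$ and put $\varrho=1-m\sigma^2/4$. We have $\E S=0$ and $|S|\le1$. So \eqref{eq:driftH} and \eqref{eq:cost} give, on $\{\zeta>k\}$,
\[
\E[r_{k+1}^2\mid x_k,y_k]\le\varrho\,r_k^2+C\sigma^2\big(1+\sigma\sqrt\Lambda\,H(x_k,y_k)\big).
\]
Let $x_*$ minimize $V$. Convexity gives $\pi V-V(x_*)\le\int\nabla V(x)\cdot(x-x_*)\,\pi(dx)=d$. By \eqref{eq:G} and strong convexity, $r_0^2\le16\kappa N\le16N^2$ when $x,y\in G$. Set $n_1=\lceil4\kappa\Lambda/\sigma^2\rceil$, so that $\varrho^{n_1}r_0^2\le1$, and define
\[
I(x)=(1-\varrho)\sum_{k<n_1}\varrho^{\,n_1-1-k}\,J^k|\bar V|(x).
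\]
Stationarity of $\tilde\pi$ and Theorem~\ref{thm:FMW} give $\pi I\le C\sqrt N$. Hence $G_1=G\cap\{I\le C\sqrt N\}$ satisfies $\pi(G_1^c)\le2^{-21}a_0$ for a suitable $C$. For $x,y\in G_1$, iterating the recursion gives
\[
\E[r_{n_1}^2;\zeta>n_1]\le C\kappa(1+\ell\sqrt\Lambda).
\]
Put $R^2=C\kappa(1+\ell\sqrt\Lambda)$, with a larger constant. By Markov's inequality,
\begin{equation}\label{eq:stepone}
\Pr(\zeta\le n_1\text{ or }r_{n_1}\le R/16)\ge1/2.
\end{equation}
Here $R^2\le C\kappa$ in regime (a), and $R\le C\Lambda^{1/4}$ in regime (b).

\emph{Step 2: a supermartingale.} For $0\le\lambda\le1/\sigma$ let
\[
\psi(r)=\int_0^rt^{-1/2}e^{-\lambda t}\,dt,\qquad\text{so that}\qquad|\psi''(r)|=\psi'(r)\Big(\frac1{2r}+\lambda\Big).
\]
Consider a coupled jump from $x,y\in G$ with $2\sigma\le r\le R$. Let $r'$ be the new distance, and let $\tilde r=|\delta+\sigma S|=r+\sigma e\cdot S$. On $[r-\sigma,r+\sigma]$, both $\psi'$ and $|\psi''|$ are within absolute constant factors of their values at $r$. The map $t\mapsto\psi(\sqrt t)$ is concave, and $r'^2=\tilde r^2+2\sigma\tilde r\,e\cdot\Delta+\sigma^2|\Delta|^2$. Therefore
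\begin{align*}
\psi(r')&\le\psi(\tilde r)+\sigma\psi'(\tilde r)\,e\cdot\Delta+\sigma^2\frac{\psi'(\tilde r)}{2\tilde r}|\Delta|^2\\
&\le\psi(\tilde r)+\sigma\psi'(r)\,e\cdot\Delta+C\sigma^2|\psi''(r)|\,(|\Delta|+|\Delta|^2).
\end{align*}
By \eqref{eq:S} and Lemma~\ref{lem:accept}(iv), $S$ is symmetric and is nonzero with probability at least $c$. Hence $\E\psi(\tilde r)\le\psi(r)-2c_1\sigma^2|\psi''(r)|$, for a constant $c_1>0$ that does not depend on $\lambda$. Using $C|\Delta|\le c_1+C'|\Delta|^2$ and then \eqref{eq:driftr} and \eqref{eq:cost}, we get
\[
\frac{\E\psi(r')-\psi(r)}{\sigma^2}\le\psi'(r)\Big(-\frac\Gamma{4r}+\frac\eta r+\lambda_0\Big)+|\psi''(r)|\big(-c_1+C\eta+C\eta\Gamma\big).
\]

Choose $\lambda=4\lambda_0/c_1$. Then $\lambda R=0$ in regime (a), and $\lambda R\le C\Lambda^{3/4}$ in regime (b), where also $\lambda\sigma\le1$. We have
\[
\psi'(r)\Big(\frac\eta r+\lambda_0\Big)\le\Big(2\eta+\frac{c_1}4\Big)|\psi''(r)|,\qquad |\psi''(r)|\le(1+\lambda R)\frac{\psi'(r)}r.
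\]
The quantity $\eta(1+\lambda R)$ can be made as small as we like. In regime (a) this fixes $c_0$, and in regime (b) it holds for large $d$. The terms containing $\Gamma$ then have a nonpositive sum, and
\begin{equation}\label{eq:super}
\E\psi(r')-\psi(r)\le-\tfrac12c_1\sigma^2|\psi''(r)|\le-\tfrac14c_1\sigma^2R^{-3/2}e^{-\lambda R}.
\end{equation}

\emph{Step 3: reaching distance $2\sigma$.} Condition on the history up to $n_1$, and suppose $\zeta>n_1$ and $r_{n_1}\le R/16$. Stop at $\zeta$, or when $r_k>R$ if that comes first. By \eqref{eq:super} and optional stopping, the expected additional time is at most $C\sigma^{-2}R^2e^{\lambda R}$. The probability of stopping above $R$ is at most
\[
\frac{\psi(R/16)}{\psi(R)}\le1-\tfrac34e^{-\lambda R}.
\]
Let $n_2=\lceil C\sigma^{-2}R^2e^{2\lambda R}\rceil$, with $C$ large enough that the additional time exceeds $n_2$ with probability at most $\frac14e^{-\lambda R}$. The conditional probability that $\zeta\le n_1+n_2$ is then at least $\frac12e^{-\lambda R}$. With \eqref{eq:stepone}, we conclude that
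\[
\Pr(\zeta\le n_1+n_2)\ge\tfrac14e^{-\lambda R}\qquad\text{for }x,y\in G_1.
\]

\emph{Step 4: meeting.} Put $n=n_1+n_2+1$. Let $G_0$ be the set of $x\in G_1$ from which a $J$-chain leaves $G$ within $n$ jumps with probability at most $e^{-\lambda R}/16$. By stationarity of $\tilde\pi$, Lemma~\ref{lem:typical} and Markov's inequality,
\[
\pi(G_1\setminus G_0)\le Cne^{\lambda R}N^{-10}\le2^{-21}a_0,
\]
because $ne^{\lambda R}\le N^3$ for large $N$.

From $x,y\in G_0$, with probability at least $e^{-\lambda R}/8$, we have $\zeta<n$ and both chains lie in $G$ up to and including time $\zeta$. On this event $r_\zeta<2\sigma$. The next jump then makes the chains meet with probability
\begin{align*}
&\iint\big[J(x_\zeta,u)J(y_\zeta,v)\big]\wedge\big[J(y_\zeta,u)J(x_\zeta,v)\big]\,du\,dv\\
&\qquad\ge\Big(\int J(x_\zeta,u)\wedge J(y_\zeta,u)\,du\Big)^2\ge c,
\end{align*}
by Lemma~\ref{lem:accept}(iv). The proposition follows with $p=ce^{-\lambda R}$.
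\end{proof}

To repeat attempts, we use the following known bound.

\begin{theorem}[{\cite[Theorem 1]{ALPW}}]\label{thm:ALPW}
Under Assumption~\ref{ass:target}, the spectral gap of $K$ on $L^2(\pi)$ is at least $1.972\times10^{-4}\,m\sigma^2e^{-2Ld\sigma^2}$.
\end{theorem}

The same lower bound holds for $J$. Indeed, the Dirichlet form of $J$ is that of $K$ divided by $\pi a$, while $\Var_{\tilde\pi}\varphi\le\Var_\pi\varphi/\pi a$. Both operators are positive semidefinite. This is because the Gaussian kernel and $\pi(x)\wedge\pi(y)=\int_0^\infty\one_{\{\pi(x)>t\}}\one_{\{\pi(y)>t\}}\,dt$ are positive semidefinite kernels, and hence so is their product. For $k\ge n$ and large $N$, it follows that $J^k$ and $K^k$ have norm at most $e^{-c\Lambda}\le2^{-20}$ on centered functions in $L^2(\tilde\pi)$ and $L^2(\pi)$, respectively.

\begin{lemma}[Repeated attempts]\label{lem:repeat}
Let $P$ be $\nu$-reversible, with norm at most $2^{-20}$ on centered functions, and let $\nu(G_0^c)\le2^{-20}$. Consider a Markovian coupling of $P$ that keeps equal states equal, and that meets in one step with probability at least $p$ from $G_0\times G_0$. Suppose both initial laws have densities of $L^2(\nu)$ norm at most $\Omega$. Then the probability of not having met after $j$ steps is at most $3\Omega e^{-pj/2}$.
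\end{lemma}

\begin{proof}
For $i\ge1$, the operator $\one_{G_0^c}P^i\one_{G_0^c}$ has norm at most $2^{-19}$. The probability that a given chain lies in $G_0^c$ at $k\ge1$ prescribed times is therefore at most $\Omega\,2^{-10}\,2^{-19(k-1)}\le\Omega\,2^{-10k}$. By a union bound, the probability that it does so at $j/4$ or more of the times $0,\dots,j-1$ is at most $\Omega\,2^j2^{-5j/2}\le\Omega e^{-j}$. If this happens for neither chain, at least $j/2$ of the steps start in $G_0\times G_0$. By the strong Markov property, the probability that there are this many such steps and that all of them fail is at most $(1-p)^{j/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Apply Lemma~\ref{lem:repeat} to $P=J^n$ and $\nu=\tilde\pi$. We have $\tilde\pi(G_0^c)\le2^{-20}$, and the initial densities have $L^2(\tilde\pi)$ norm at most $\Omega/\sqrt{a_0}$. This gives the tail bound with $2n/p$ in place of $n_*$. Proposition~\ref{prop:attempt} bounds $2n/p$ as stated.
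\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Start a block from distinct $x,y\in G_0$. Condition on the entire jump chains, and suppose the event of Proposition~\ref{prop:attempt} occurs. Let $\mathcal L_k=\sum_{i<k}(T_i-T'_i)$ be the lag.

For each $i<n$, either $x_i=y_i$ or both states lie in $G$. By Lemma~\ref{lem:accept}(iii) and \eqref{eq:accept}, we then have $|1/a(x_i)-1/a(y_i)|\le C\sigma\sqrt\Lambda$. The holding times with $i<n$ are independent and have bounded variance. As $n\sigma^2\ge1$,
\[
\E\mathcal L_n^2\le Cn^2\sigma^2\Lambda+Cn\le Cn^2\sigma^2\Lambda.
\]

From jump $n$ on, the lag is a lazy simple symmetric random walk, absorbed at zero. Writing $a=a(x_k)$, its probability of moving at jump $k$ is
\[
\Pr(|T_k-\tilde T_k|=1)=\frac{2a(1-a)}{2-a}\ge c\,m\sigma^2d,
\]
by \eqref{eq:accept}. A simple symmetric random walk started at distance $j$ from zero hits zero within $Cj^2$ moves with probability at least $0.9$. Combine this with Markov's inequality, applied to $\mathcal L_n^2$ and to the number of jumps needed for these moves. With probability at least $0.7$, the lag is zero by jump
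\[
n+\frac{Cn^2\sigma^2\Lambda}{m\sigma^2d}\le\frac{C\kappa n^2\Lambda}d.
\]
Holding times have mean at most $1/a_0$. If the constant in $t_0$ is large enough, that jump takes place by time $t_0$ with probability at least $0.9$. When both events occur, $X_{t_0}=Y_{t_0}$.

A block therefore succeeds from $G_0\times G_0$ with probability at least $p/2$. Lemma~\ref{lem:repeat}, with $P=K^{t_0}$ and $\nu=\pi$, gives the tail bound with $4t_0/p$ in place of $t_*$. Proposition~\ref{prop:attempt} bounds $4t_0/p$ as stated.
\end{proof}

\section{Proofs of Section~\ref{sec:gradient}}\label{app:gradient}

\begin{proof}[Proof of Corollary~\ref{cor:dmh}]
Both chains are stationary, so Theorem~\ref{thm:exact} applies with $\Omega=1$. H\"older's inequality gives
\[
\|f(Y_t)-f(X_t)\|_4\le2\|\bar f\|_8\,\Pr(\tau>t)^{1/8}\le C\|\bar f\|_8\,e^{-t/(8t_*)}.
\]
Summing over $t$ proves the bound on $\|h\|_2$ and justifies taking expectations term by term.

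The event $\{V(Y_0)=V(X_0),\,Y_0\ne X_0\}$ has probability zero. By reversibility,
\begin{align*}
\E\big[W(f(Y_t)-f(X_t))\big]&=\tfrac12\E\big[(s(Y_0)-s(X_0))(K^tf(Y_0)-K^tf(X_0))\big]\\
&=\langle\bar s,(I-K)K^t\bar f\rangle_\pi.
\end{align*}
The sum over $t\ge0$ telescopes to $\Cov_\pi(f,s)$, since $K^t\bar f\to0$ in $L^2(\pi)$. The cost bound follows from $\E\tau\le Ct_*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unbiased}]
We use the mixing bound of \cite{ALPW}, as summarized in Section~1.1 of that paper. With $\varsigma^2=Ld\sigma^2$, RWM started from $\mathsf N(x_*,L^{-1}I)$ has $\chi^2$-divergence at most $1/2$ from $\pi$ after $O(e^{2\varsigma^2}\varsigma^{-2}\kappa d\log(2\kappa d))$ steps. This is $O(t_*)$ steps.

Let $Y_0$ be the resulting state, with law $\nu$, and let $X_0\sim K(Y_0,\cdot)$. This pair is $\sqrt2$-warm. Couple the chains as in Theorem~\ref{thm:exact}, put $k=\lceil4t_*\log t_*\rceil$, and define
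\[
\hat\pi=\delta_{Y_k}+\sum_{k\le t<\tau}(\delta_{X_t}-\delta_{Y_t}).
\]
By warmness, $\|\bar f(X_t)\|_4$ and $\|\bar f(Y_t)\|_4$ are at most $C\|\bar f\|_8$. Hence
\[
\|f(X_t)-f(Y_t)\|_2\le C\|\bar f\|_8\,e^{-t/(4t_*)}.
\]
Summing from $t=k$ gives $\|\hat\pi\bar f\|_2\le C\|\bar f\|_8$. The mean of $\hat\pi f$ is
\[
\nu K^kf+\sum_{t\ge k}(\nu K^{t+1}f-\nu K^tf)=\pi f.
\]
The expected number of steps is $O(t_*\log t_*)$.

Both signed measures have total mass one, so the gradient estimator equals
\[
\tfrac12\big[\hat\pi(\bar f\bar s)+\hat\pi'(\bar f\bar s)-(\hat\pi\bar f)(\hat\pi'\bar s)-(\hat\pi'\bar f)(\hat\pi\bar s)\big].
\]
Its mean and variance now follow from the first part, independence, and $\|\bar f\bar s\|_8\le\|\bar f\|_{16}\|\bar s\|_{16}$.
\end{proof}

\end{document}
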